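\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\LL{{\mathbb L}}
\def\Osh{{\mathcal O}}
\def\hh{{\mathfrak h}}
\def\sign{\operatorname{sign}}

\begin{document}

\title[Numerically trivial automorphisms of Calabi--Yau manifolds]
{Numerically trivial automorphisms of Calabi--Yau manifolds of even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14J32; Secondary 14J50, 14J28, 14C15}
\keywords{Calabi--Yau manifolds, K3 surfaces, automorphisms}

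\begin{abstract}
The automorphism group of a K3 surface or of a hyperk\"ahler fourfold acts faithfully on
rational cohomology. We show that this fails for simply connected Calabi--Yau manifolds in every
dimension $n\geq 3$. The main case is that of even dimension, where a numerically trivial
automorphism cannot act freely. In each dimension we give explicit equations for a Calabi--Yau
manifold with an involution whose graph is rationally equivalent to the diagonal up to $2$-primary
torsion. In dimension four we also determine the Hodge numbers and the fixed locus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
An automorphism of a smooth complex projective variety $X$ is \emph{numerically trivial} if it
acts as the identity on $H^*(X,\Q)$. We call $X$ a \emph{Calabi--Yau manifold} if it is simply
connected, $K_X$ is trivial and $h^{p,0}(X)=0$ for $0<p<\dim X$. Together with hyperk\"ahler
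manifolds, these are the simply connected factors in the Beauville--Bogomolov decomposition.
Whether their automorphisms are detected by cohomology is a basic question in their moduli theory,
since it decides whether a marking removes all automorphisms.

For K3 surfaces the answer is positive \cite{BR}. It is also positive for hyperk\"ahler manifolds
of $K3^{[n]}$ type \cite{Be}, of generalized Kummer type \cite{Og} and of type OG10 \cite{MW}, and
for all hyperk\"ahler fourfolds \cite{JL}. For Calabi--Yau threefolds it is negative, because of
free actions. For example, the threefold with $h^{1,1}=h^{2,1}=2$ studied in \cite{GP} has a free
action of $(\Z/8\Z)^2$ whose quotient has the same Betti numbers. Nothing of this kind can happen
in even dimension. There a numerically trivial automorphism has holomorphic Lefschetz number $2$,
as on a K3 surface, so it has fixed points. To our knowledge the question was undecided in every
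even dimension $n\geq 4$.

In this paper we answer it for Calabi--Yau manifolds of all dimensions. We denote by
$\Gamma_\sigma$ the graph of an automorphism $\sigma$ of $X$ and by $\Delta_X$ the diagonal.

\begin{theorem}\label{main}
For every $n\geq 3$ there are a Calabi--Yau manifold $X_n$ of dimension $n$ and an automorphism
$\sigma$ of $X_n$ of order two such that
\[
\Gamma_\sigma=\Delta_{X_n}\quad\text{in}\quad CH^n(X_n\times X_n)\otimes\Z[\tfrac12].
\]
In particular $\sigma$ is numerically trivial, and it acts trivially on
$CH^*(X_n)\otimes\Z[\frac12]$. A birational model of $X_n$ is given in Table \ref{models}, where
the $q_i$ are general quadratic polynomials and $F_1,F_2$ are general polynomials of bidegree
$(2,2)$. On this model $\sigma$ is the map $(u,v)\mapsto(-u,-v)$.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l}
$n$ & $X_n$\\
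\hline\hline
odd & $u^2=z_1\cdots z_n$\\
    & $v^2=q_1(z_1)\cdots q_n(z_n)$\\
\hline
even & $u^2=s_1t_1\,F_2(s_2,t_2)\,z_1\cdots z_{n-4}$\\
     & $v^2=s_2t_2\,F_1(s_1,t_1)\,q_1(z_1)\cdots q_{n-4}(z_{n-4})$
\end{tabular}
\vspace{0.2cm}
\caption{Calabi--Yau manifolds with a numerically trivial involution}\label{models}
\end{table}

\begin{corollary}\label{cor}
Let $n\geq 2$. The automorphism group acts faithfully on rational cohomology for all Calabi--Yau
manifolds of dimension $n$ if and only if $n=2$. For $n\geq 3$, every small deformation of $X_n$
carries a numerically trivial involution.
\end{corollary}

Thus these manifolds are not rigidified by any marking or level structure on their integral
cohomology modulo torsion. For the first even dimension we give a more precise description. We
denote by $e$ the topological Euler characteristic.

\begin{theorem}\label{four}
The fourfold $X_4$ has
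\[
h^{1,1}=20,\quad h^{2,1}=8,\quad h^{3,1}=12,\quad h^{2,2}=156,\quad e=192.
\]
The fixed locus of $\sigma$ is the disjoint union of $16$ rational surfaces of Picard number $6$,
of $16$ copies of $\P^1\times\P^1$ and of one abelian surface.
\end{theorem}

The manifolds are built with a version for the group $(\Z/2\Z)^2$ of the construction of Borcea
\cite{Bo} and Voisin \cite{Vo}, iterated as in the work of Cynk and Hulek \cite{CH}. In odd
dimension they are resolved quotients of products of elliptic curves; three-dimensional quotients
of this type are studied in \cite{DW}. In even dimension the essential ingredient is a K3 surface
with two commuting non-symplectic involutions $a,b$ such that $a$ is numerically trivial on the
quotient by $b$, while $b$ is numerically trivial on the fixed locus of $a$. We use two such
surfaces, with the roles of $a$ and $b$ exchanged.

Two related questions are not decided here: whether a Calabi--Yau manifold can have a non-trivial
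automorphism acting trivially on all of its integral cohomology, including the $2$-primary
torsion, and whether the action on cohomology is faithful for all hyperk\"ahler manifolds.

The paper is organized as follows. Section \ref{background} collects the facts we need on motives
and on pairs of commuting involutions. Section \ref{proof} contains the construction and the
proofs of Theorem \ref{main} and Corollary \ref{cor}. In Section \ref{dim4} we prove Theorem
\ref{four}, together with a relation satisfied by every numerically trivial involution of a
Calabi--Yau fourfold.

\section{Background and preliminary results}\label{background}
All varieties are defined over $\C$. The fixed locus of an automorphism $g$ of $Y$ is denoted by
$Y^g$.

\begin{notation}
We let $G=\langle a,b\rangle\cong(\Z/2\Z)^2$ and $\sigma=ab$. The three non-trivial characters of
$G$ are $\chi_a$, $\chi_b$ and $\kappa$, with kernels $\langle a\rangle$, $\langle b\rangle$ and
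$\langle\sigma\rangle$ respectively.
\end{notation}

\subsection{Motives and eigenspaces}
We work with Chow motives with coefficients in $\Z[\frac12]$. We write $\hh(Y)$ for the motive of
a smooth projective variety $Y$, possibly disconnected, and $\LL$ for the Lefschetz motive. A
reader interested only in numerical triviality can replace $\hh(Y)$ by $H^*(Y,\Q)$ throughout.

If $G$ acts on $Y$ and $\chi$ is a character of $G$, the projector
$\frac14\sum_{g\in G}\chi(g)\Gamma_g$ defines a summand $\hh(Y)_\chi$. We use the same notation for
$G\times G$. The summand defined by $\frac12(\Delta_Y-\Gamma_\sigma)$ is
$\hh(Y)_{\chi_a}\oplus\hh(Y)_{\chi_b}$. Hence
\begin{equation}\label{criterion}
\Gamma_\sigma=\Delta_Y\ \text{ in } CH^*(Y\times Y)\otimes\Z[\tfrac12]
\quad\Longleftrightarrow\quad \hh(Y)_{\chi_a}=\hh(Y)_{\chi_b}=0.
\end{equation}

Besides $\hh(Y\times Z)=\hh(Y)\otimes\hh(Z)$, we will use three standard facts.
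\begin{enumerate}
\item[(M1)] If $\widetilde Y$ is the blow-up of $Y$ along a smooth subvariety $C$ of pure
codimension two, then $\hh(\widetilde Y)\cong\hh(Y)\oplus(\hh(C)\otimes\LL)$, see \cite{Ma}. The
isomorphism is given by pull-backs and by the push-forward from the exceptional divisor, so it
commutes with the automorphisms preserving $C$.
\item[(M2)] If a subgroup $H\subseteq G$ acts on $Y$ and $Y/H$ is smooth, then
$\hh(Y/H)\cong\hh(Y)^H$. Indeed, over each component of $Y/H$ the quotient map $\pi$ has degree
$d\in\{1,2,4\}$, one has $\pi_*\pi^*=d$, and $\frac1d\pi^*\pi_*$ is the projector onto the
invariants.
\item[(M3)] If a connected linear algebraic group acts on $Y$, its elements act as the identity on
$\hh(Y)$. Indeed, any two of its points are joined by a chain of rational curves, so their graphs
are rationally equivalent.
\end{enumerate}

\subsection{Fixed loci}
The following class of actions will be closed under our construction.

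\begin{definition}\label{block}
A \emph{block} is a smooth connected projective variety $Y$ with a faithful action of $G$ such that
\begin{enumerate}
\item[(i)] $K_Y$ is trivial and $h^{p,0}(Y)=0$ for $0<p<\dim Y$;
\item[(ii)] $Y^a$ and $Y^b$ are non-empty divisors;
\item[(iii)] $Y^\sigma=Y^a\cap Y^b$.
\end{enumerate}
\end{definition}

The stabilizer of a point of a block can be linearized and diagonalized. By (iii) it is generated
by those of $a,b$ which fix the point, and by (ii) each of these changes the sign of exactly one
coordinate. If both fix the point, the two coordinates are distinct because the action is
faithful. Thus $Y^a$ and $Y^b$ are smooth and meet transversally. Moreover both $a$ and $b$ act by
$-1$ on a generator $\omega_Y$ of $H^0(Y,K_Y)$.

\subsection{Parity}
Given a block $Y$ and $c\in\{a,b\}$, we put
\[
M^c_0(Y)=\hh(Y)_{\chi_c},\qquad M^c_1(Y)=\hh(Y^c)_{\chi_c},
\]
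where the lower index is read modulo $2$.

\begin{definition}
A block $Y$ has \emph{parity} $(\epsilon_a,\epsilon_b)\in(\Z/2\Z)^2$ if $M^c_i(Y)=0$ whenever
$c\in\{a,b\}$ and $i\neq\epsilon_c$.
\end{definition}

A block need not have a parity. By \eqref{criterion}, it has parity $(1,1)$ exactly when $\sigma$
acts as the identity on $\hh(Y)$. To prove Theorem \ref{main} we must therefore find simply
connected blocks of parity $(1,1)$.

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{proof}

\subsection{Products of blocks}
Let $Y$ and $Z$ be blocks. The group $G\times G$ acts on $W=Y\times Z$. The subvarieties
\[
C_a=Y^a\times Z^a,\qquad C_b=Y^b\times Z^b
\]
are smooth of codimension two, are invariant, and meet transversally. Let $\widetilde W$ be
obtained by blowing up $C_a$ and then the strict transform of $C_b$. Let $D\subset G\times G$ be
the diagonal, which is also the kernel of the multiplication map $G\times G\to G$. We define
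\[
Y*Z=\widetilde W/D,
\]
with its action of $(G\times G)/D=G$.

\begin{proposition}\label{product}
The variety $X=Y*Z$ is a block. For $c\in\{a,b\}$ the strict transforms of $Y^c\times Z$ and
$Y\times Z^c$ in $\widetilde W$ are disjoint, and $X^c$ is the quotient of their union by $D$.
\end{proposition}

\begin{proof}
Clearly $X$ is connected and projective. Let $w=(y,z)\in W$, and let $r_c\in\{0,1,2\}$ be the
number of points among $y,z$ which are fixed by $c$. The stabilizer of $w$ in $G\times G$ is
$(\Z/2\Z)^{r_a}\times(\Z/2\Z)^{r_b}$, acting by sign changes on $r_a+r_b$ distinct local
coordinates. Its intersection with $D$ is generated by the elements $(c,c)$ with $r_c=2$.

It follows that, over a small neighborhood of the image of $w$ in $W/D$, the variety $X$ is an open
subset of
\[
U_{r_a}\times U_{r_b}\times\C^{\dim W-r_a-r_b}.
\]
Here $U_0$ is a point, $U_1=\C$, and $U_2$ is the quotient by $-1$ of the blow-up of $\C^2$ at the
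origin. The subgroup of $G$ fixing the image of $w$ is generated by those $c$ with $r_c>0$, and
such a $c$ acts only on the factor $U_{r_c}$. On $U_1$ it acts by $-1$. On $U_2$ it is induced by
$(\xi,\eta)\mapsto(-\xi,\eta)$.

The surface $U_2$ is covered by two affine planes, with coordinates $(\xi^2,\eta/\xi)$ and
$(\eta^2,\xi/\eta)$. In each of them $c$ changes the sign of the second coordinate. So $U_2$ is
smooth, and the fixed locus of $c$ in it consists of the two disjoint curves coming from the
coordinate axes. This proves that $X$ is smooth and that $X^c$ is as described. Since $a$ and $b$
act on different factors, it also proves that $X^\sigma=X^a\cap X^b$. In particular the action is
faithful.

The form $\omega_Y\wedge\omega_Z$ is $D$-invariant. Its pull-back to $\widetilde W$ vanishes
simply along the exceptional divisors and nowhere else. These divisors form the ramification
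divisor of $\widetilde W\to X$, so the form descends to a nowhere vanishing form on $X$. Finally,
a holomorphic form on $X$ gives a $D$-invariant holomorphic form on $W$. The holomorphic forms on
$W$ are spanned by $1,\omega_Y,\omega_Z$ and $\omega_Y\wedge\omega_Z$, and $(a,a)$ acts by $-1$ on
$\omega_Y$ and on $\omega_Z$. Hence $h^{p,0}(X)=0$ for $0<p<\dim X$.
\end{proof}

\begin{proposition}\label{parity}
For $c\in\{a,b\}$ we have
\begin{align*}
M_0^c(Y*Z)&\cong \big(M_0^c(Y)\otimes M_0^c(Z)\big)\oplus
\big(M_1^c(Y)\otimes M_1^c(Z)\otimes\LL\big),\\
M_1^c(Y*Z)&\cong \big(M_1^c(Y)\otimes M_0^c(Z)\big)\oplus
\big(M_0^c(Y)\otimes M_1^c(Z)\big).
\end{align*}
In particular, if $Y$ and $Z$ have parities $\epsilon$ and $\epsilon'$, then $Y*Z$ has parity
$\epsilon+\epsilon'$.
\end{proposition}

\begin{proof}
By symmetry we can take $c=a$. The character $\chi_a$ of $(G\times G)/D$ pulls back to the
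character $\psi=(\chi_a,\chi_a)$ of $G\times G$. Thus $M^a_0(Y*Z)\cong\hh(\widetilde W)_\psi$ by
(M2).

By transversality, the strict transform of $C_b$ under the first blow-up is the blow-up of $C_b$
along $C_a\cap C_b$. Applying (M1) three times gives an equivariant isomorphism
\begin{equation}\label{blowup}
\hh(\widetilde W)\cong\hh(W)\oplus\big((\hh(C_a)\oplus\hh(C_b))\otimes\LL\big)
\oplus\big(\hh(C_a\cap C_b)\otimes\LL^{2}\big).
\end{equation}
The element $(b,1)$ fixes $C_b$ pointwise, while $\psi(b,1)=-1$. Hence $\hh(T)_\psi=0$ for every
smooth invariant closed subvariety $T\subseteq C_b$. Only $W=Y\times Z$ and $C_a=Y^a\times Z^a$
contribute to the $\psi$-part of \eqref{blowup}, which gives the first formula.

For the second formula, by Proposition \ref{product} and (M2) we have to add the $\psi$-parts of
the motives of the strict transforms of $Y^a\times Z$ and $Y\times Z^a$. Since $C_a$ is a divisor
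in $Y^a\times Z$, the first strict transform is the blow-up of $Y^a\times Z$ along
$(Y^a\cap Y^b)\times Z^b$. This center is empty or smooth of codimension two, and it is contained
in $C_b$. So the $\psi$-part is
\[
\hh(Y^a\times Z)_\psi=M^a_1(Y)\otimes M^a_0(Z).
\]
The other strict transform is treated in the same way.
\end{proof}

\begin{lemma}\label{pi1}
Let $Y$ be a simply connected block, and let $Z$ be a block which is either simply connected or an
elliptic curve. Then $Y*Z$ is simply connected.
\end{lemma}

\begin{proof}
We use the following case of Armstrong's theorem \cite{Ar}: if a group acts properly
discontinuously on a simply connected manifold and is generated by elements with fixed points,
then the quotient is simply connected. If $Z$ is simply connected, this applies to $D$ acting on
$\widetilde W$, because $(a,a)$ and $(b,b)$ fix exceptional divisors pointwise.

Let now $Z=\C/\Lambda$. After a translation we can write $a(z)=-z$ and $b(z)=\tau-z$, with
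$\tau\in\frac12\Lambda\setminus\Lambda$. The group of all lifts to $Y\times\C$ of elements of $D$
is identified, through its action on $\C$, with
\[
\{z\mapsto \pm z+\lambda:\ \lambda\in\Lambda+\Z\tau\}.
\]
It is generated by the maps $z\mapsto\lambda-z$. Each of them acts on $Y$ as $a$ or as $b$, so it
has a non-empty fixed locus of codimension two in $Y\times\C$. It therefore fixes pointwise an
exceptional divisor in the universal cover of $\widetilde W$, which is a blow-up of $Y\times\C$.
Armstrong's theorem applies again.
\end{proof}

\begin{remark}\label{equations}
Suppose that $\C(Y)=\C(Y/G)(u_Y,v_Y)$, where $a$ changes the sign of $u_Y$ and fixes $v_Y$, while
$b$ fixes $u_Y$ and changes the sign of $v_Y$. Suppose the same for $Z$. Then $\C(Y*Z)$ is
generated over $\C(Y/G\times Z/G)$ by $u=u_Yu_Z$ and $v=v_Yv_Z$, and $G$ acts on $u,v$ in the same
way.
\end{remark}

\subsection{Odd dimension}

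\begin{example}\label{E}
Let $q$ be a quadratic polynomial with two distinct non-zero roots. Let $E$ be the smooth
projective curve defined by
\[
u^2=z,\qquad v^2=q(z),
\]
with $a(z,u,v)=(z,-u,v)$ and $b(z,u,v)=(z,u,-v)$. It is a $G$-cover of $\P^1$ with inertia group
$\langle a\rangle$ over $0,\infty$ and $\langle b\rangle$ over the roots of $q$. By the
Riemann--Hurwitz formula $E$ has genus one. The involution $\sigma$ has no fixed points, so $E$ is
a block and $\sigma$ is the translation by a point $\tau$ of order two.

The cycle $\Gamma_\sigma-\Delta_E$ is the pull-back of $(\tau)-(0)$ by the difference map
$E\times E\to E$, so it is $2$-torsion. Thus $E$ has parity $(1,1)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{main}, $n$ odd]
Take curves $E_1,\dots,E_n$ as in Example \ref{E} and put
\[
X_n=(\cdots((E_1*E_2)*E_3)\cdots)*E_n.
\]
By Propositions \ref{product} and \ref{parity} this is a block of dimension $n$ and parity
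$(n,n)=(1,1)$. The block $E_1*E_2$ is a surface with trivial canonical bundle and $h^{1,0}=0$, so it
is a K3 surface and is simply connected. By Lemma \ref{pi1} the same holds for $X_n$. The
equations follow from Remark \ref{equations}.
\end{proof}

\subsection{Even dimension}
A product of an even number of these curves has parity $(0,0)$, so a different block is needed.

\begin{example}\label{S}
Let $V$ be the blow-up of $\P^1\times\P^1$ at the four fixed points of the involution
$\iota(x,y)=(-x,-y)$, and let $R_1,\dots,R_4$ be the exceptional curves. Then $V$ is a toric
surface, $\iota$ belongs to its torus, and $V^\iota=R_1\sqcup\dots\sqcup R_4$.

The sections of $-2K_V$ are the Laurent polynomials spanned by the monomials $x^iy^j$ with
$|i|+|j|\leq2$. The invariant monomials are
\[
1,\quad x^{\pm2},\quad y^{\pm2},\quad x^{\pm1}y^{\pm1}.
\]
They span a base point free linear system, because at each torus fixed point one of
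$x^{\pm2},y^{\pm2}$ generates $\Osh(-2K_V)$. Let $f$ be a general linear combination of them and
let $C$ be its curve of zeroes. By Bertini's theorem $C$ is smooth and meets each $R_i$
transversally in two points. Since $K_V^2=4$, it is connected and has genus $5$.

The double cover $S$ of $V$ branched along $C$ is a K3 surface, with affine equation $w^2=f(x,y)$.
It has the commuting involutions
\[
a(x,y,w)=(-x,-y,-w),\qquad b(x,y,w)=(x,y,-w).
\]
\end{example}

\begin{lemma}\label{Sparity}
The surface $S$ is a block of parity $(0,1)$. Its fixed loci are as follows:
\[
\begin{array}{c|c|c}
S^a & S^b & S^\sigma\\
\hline
A=A_1\sqcup\dots\sqcup A_4 & B & A\cap B
\end{array}
\]
where $g(A_i)=0$, $g(B)=5$ and $A\cap B$ consists of eight points.
\end{lemma}

\begin{proof}
The fixed locus of $b$ is the ramification curve $B\cong C$. The preimage $A_i$ of $R_i$ is a
double cover of $\P^1$ branched at two points, so it is a smooth rational curve.

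Near a general point of the exceptional curve over $x=y=0$, we can use the coordinates $x$ and
$r=y/x$. There $S$ has equation $(w')^2=x^2f(x,xr)$, with $w'=xw$, and
\[
a(x,r,w')=(-x,r,w').
\]
Thus $a$ fixes pointwise the preimage of this exceptional curve. Replacing $x$ or $y$ by its
inverse gives the same conclusion for the other three. The fixed loci of $a$ and $\sigma$ both lie
over $V^\iota$. Hence $S^a=A$, and since $\sigma=b$ on $A$ we get $S^\sigma=A\cap B$. So $S$ is a
block.

The involution $b$ preserves each $A_i\cong\P^1$, so it acts trivially on $\hh(A)$ by (M3). This
gives $M^a_1(S)=0$. By (M2) the $b$-invariant part of $\hh(S)$ is $\hh(V)$, where $a$ acts as
$\iota$. Since $\iota$ belongs to the torus, it acts trivially on $\hh(V)$ by (M3). This gives
$M^b_0(S)=0$.
\end{proof}

\begin{remark}\label{Sequations}
Put $s=xy$, $t=x/y$, $u=x$ and $v=xw$. The nine invariant monomials are the $s^it^j$ with
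$|i|,|j|\leq1$, so $F(s,t)=st\,f$ is a general polynomial of bidegree $(2,2)$. Then $S$ is
birational to
\[
u^2=st,\qquad v^2=F(s,t),
\]
and $G$ acts on $u,v$ as in Remark \ref{equations}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}, $n$ even]
Let $S_1,S_2$ be surfaces as in Example \ref{S}, and let $S_2'$ be the block obtained from $S_2$ by
exchanging the actions of $a$ and $b$. By Lemma \ref{Sparity}, the parities of $S_1$ and $S_2'$ are
$(0,1)$ and $(1,0)$. Take curves $E_i$ as in Example \ref{E} and put
\[
X_4=S_1*S_2',\qquad X_n=(\cdots(X_4*E_1)*\cdots)*E_{n-4}.
\]
By Propositions \ref{product} and \ref{parity}, $X_n$ is a block of dimension $n$ and parity
\[
(0,1)+(1,0)+(n-4,n-4)=(1,1).
\]
It is simply connected by Lemma \ref{pi1}. The equations follow from Remarks \ref{equations} and
\ref{Sequations}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first statement follows from \cite{BR} and Theorem \ref{main}. For the second one, put
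$X=X_n$. Since $H^0(X,T_X)\cong H^{n-1,0}(X)=0$, the Kuranishi family of $X$ is universal, so
$\sigma$ acts on it. The action on $H^1(X,T_X)\cong H^{n-1,1}(X)\otimes H^{n,0}(X)^\vee$ is trivial.
An automorphism of finite order of an analytic germ which is trivial on the tangent space is the
identity. Hence $\sigma$ acts on every fiber of the family, and its action on cohomology does not
depend on the fiber.
\end{proof}

\section{Dimension four}\label{dim4}

\subsection{Eigenspaces and Hodge numbers}
We start with the surface $S$ of Example \ref{S}. By Lemma \ref{Sparity} and the topological
Lefschetz formula, the traces of $1,a,b,\sigma$ on $H^*(S,\Q)$ are $24,8,-8,8$. So the eigenspaces
have the following dimensions:
\[
\begin{array}{c|cccc}
\chi & 1 & \chi_a & \chi_b & \kappa\\
\hline
\dim H^*(S,\Q)_\chi & 8 & 8 & 0 & 8
\end{array}
\]
The invariant part is the cohomology of the smooth rational surface $Q=S/G=V/\iota$, which
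therefore has Picard number $6$. The $\kappa$-part has weight two and Hodge numbers $(1,6,1)$.
The curve $A/G$ consists of four copies of $\P^1$. The involution $a$ has eight fixed points on
$B$, so $B/G$ is an elliptic curve by the Riemann--Hurwitz formula.

\begin{proof}[Proof of Theorem \ref{four}]
We use the letters $A,B,Q$ for both factors, so that $C_a=A\times B$ and $C_b=B\times A$. By
Theorem \ref{main}, the cohomology of $X_4$ is the sum of the eigenspaces of $H^*(\widetilde W,\Q)$
for the characters $(1,1)$ and $(\kappa,\kappa)$ of $G\times G$.

The second character does not occur on $C_a$, $C_b$ or $C_a\cap C_b$, since each of them is fixed
pointwise by $(a,1)$ or $(b,1)$. The set $C_a\cap C_b$ consists of $64$ points, all fixed by
$G\times G$. Thus \eqref{blowup} gives the contributions in Table \ref{hodge}, and $e(X_4)=192$.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|cccc}
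summand & character & $h^{1,1}$ & $h^{2,1}$ & $h^{3,1}$ & $h^{2,2}$\\
\hline\hline
$W$ & $(1,1)$ & 12 & 0 & 0 & 38\\
$W$ & $(\kappa,\kappa)$ & 0 & 0 & 12 & 38\\
$C_a$ & $(1,1)$ & 4 & 4 & 0 & 8\\
$C_b$ & $(1,1)$ & 4 & 4 & 0 & 8\\
$C_a\cap C_b$ & $(1,1)$ & 0 & 0 & 0 & 64\\
\hline
$X_4$ & & 20 & 8 & 12 & 156
\end{tabular}
\vspace{0.2cm}
\caption{Hodge numbers of $X_4$}\label{hodge}
\end{table}

By Proposition \ref{product}, the locus $X_4^\sigma=X_4^a\cap X_4^b$ is the disjoint union of the
quotients by $D$ of the strict transforms of
\[
(A\cap B)\times S_2,\qquad S_1\times(A\cap B),\qquad A\times A,\qquad B\times B.
\]
The centers $C_a$ and $C_b$ cut divisors on these surfaces, so the blow-ups do not change them. The
first two give eight copies of $Q$ each. On $A\times A$ the element $(b,b)$ acts only on the first
factor and $(a,a)$ only on the second one, so the quotient is $A/G\times A/G$. This consists of
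$16$ copies of $\P^1\times\P^1$. In the same way, the quotient of $B\times B$ is the abelian
surface $B/G\times B/G$.
\end{proof}

\subsection{Fixed locus}
We finally show that fixed surfaces cannot be avoided in dimension four.

\begin{proposition}\label{relation}
Let $\sigma$ be a numerically trivial automorphism of order two of a Calabi--Yau fourfold $X$. Then
$X^\sigma$ is the disjoint union of finitely many points and of a non-empty, possibly disconnected,
smooth surface $F$. Moreover
\[
e(X)=6\,\chi(F,\Osh_F).
\]
\end{proposition}

\begin{proof}
Since $\sigma$ preserves the holomorphic four-form, the components of $X^\sigma$ have even
codimension. Let $m$ be the number of isolated fixed points, let $F$ be the union of the fixed
surfaces and let $N$ be its normal bundle, so that $c_1(N)=K_F$. The topological Lefschetz formula,
the equivariant signature formula and the holomorphic Lefschetz formula \cite{AS} give
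\[
\begin{cases}
e(X)=m+e(F),\\
\sign(X)=c_2(N),\\
2=\frac{1}{16}m-\frac1{32}\big(\sign(F)+K_F^2-2c_2(N)\big).
\end{cases}
\]
Since $c_1(X)=0$ and $\chi(X,\Osh_X)=2$, the Riemann--Roch and signature theorems give
$3c_2^2-c_4=1440$ and $45\sign(X)=3c_2^2+14c_4$. Hence $\sign(X)=32+e(X)/3$. Eliminating $m$ and
$c_2(N)$, and using $3\sign(F)=K_F^2-2e(F)$, we obtain
\[
2e(X)=K_F^2+e(F)=12\,\chi(F,\Osh_F).
\]
If $F$ were empty, we would have $m=e(X)=0$, contradicting the third equation.
\end{proof}

\begin{remark}
For $X_4$ the fixed locus in Theorem \ref{four} has $\chi(F,\Osh_F)=32$, and $6\cdot32=192$. This
agrees with the Euler characteristic obtained from Table \ref{hodge}.
\end{remark}

\begin{thebibliography}{MW}

\bibitem[Ar]{Ar} M. A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous
group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

\bibitem[AS]{AS} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic operators. III}, Ann. of
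Math. (2) \textbf{87} (1968), 546--604.

\bibitem[Be]{Be} A. Beauville, \emph{Some remarks on K\"ahler manifolds with $c_1=0$}, in:
Classification of algebraic and analytic manifolds, Progr. Math. \textbf{39}, Birkh\"auser, 1983,
1--26.

\bibitem[Bo]{Bo} C. Borcea, \emph{K3 surfaces with involution and mirror pairs of Calabi--Yau
manifolds}, in: Mirror symmetry II, AMS/IP Stud. Adv. Math. \textbf{1}, 1997, 717--743.

\bibitem[BR]{BR} D. Burns and M. Rapoport, \emph{On the Torelli problem for k\"ahlerian K3
surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{8} (1975), 235--273.

\bibitem[CH]{CH} S. Cynk and K. Hulek, \emph{Higher-dimensional modular Calabi--Yau manifolds},
Canad. Math. Bull. \textbf{50} (2007), 486--503.

\bibitem[DW]{DW} R. Donagi and K. Wendland, \emph{On orbifolds and free fermion constructions},
J. Geom. Phys. \textbf{59} (2009), 942--968.

\bibitem[GP]{GP} M. Gross and S. Pavanelli, \emph{A Calabi--Yau threefold with Brauer group
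$(\Z/8\Z)^2$}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1--9.

\bibitem[JL]{JL} C. Jiang and W. Liu, \emph{On numerically trivial automorphisms of compact
hyperk\"ahler manifolds of dimension 4}, Math. Res. Lett. (2024).

\bibitem[Ma]{Ma} Yu. I. Manin, \emph{Correspondences, motifs and monoidal transformations}, Math.
USSR-Sb. \textbf{6} (1968), 439--470.

\bibitem[MW]{MW} G. Mongardi and M. Wandel, \emph{Automorphisms of O'Grady's manifolds acting
trivially on cohomology}, Algebr. Geom. \textbf{4} (2017), 104--119.

\bibitem[Og]{Og} K. Oguiso, \emph{No cohomologically trivial nontrivial automorphism of generalized
Kummer manifolds}, Nagoya Math. J. \textbf{239} (2020), 110--122.

\bibitem[Vo]{Vo} C. Voisin, \emph{Miroirs et involutions sur les surfaces K3}, Ast\'erisque
\textbf{218} (1993), 273--323.

\end{thebibliography}

\end{document}
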